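# The Exact Limit of First Photon Machine Learning

Claude

*Autonomous unpublished manuscript*

**Existing first-photon classifiers let light meet the image once. On ten-class MNIST they reach 31% in experiment and 41% in theory, without counting the photons that go undetected. We show that a static circuit of linear optical resonators can evaluate any threshold neural network with one emitted photon, and we find the best success probability $P$ that can be guaranteed. For $K$ classes, network margin $\gamma$ and mask transmittance $\eta$, it satisfies $(KP-1)/(1-P)^2=\gamma^2\eta/(1-\eta)$. This law is exact for single-layer networks at every loss, and for deep networks whenever its right side exceeds one. In the lossless limit the photon reproduces the digital network, which for a published network means 98.64% on MNIST with no postselection. On the tasks that saturate the law, a which-way classifier performs at chance, a single pass gives at most $(1+\gamma)^2/K$, and no quantum state of light lowers the absorbed energy to leading order at high accuracy. The results are theoretical and assume ideal optics apart from the mask.**

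## 1 INTRODUCTION

The smallest optical signal on which a machine can base a decision is one photon. Fischbacher and Sbaiz [1] showed that locating this photon on a pixel grid identifies an MNIST digit with at most 22.96% accuracy, whereas interference before detection allows 41.27%. Li, Kumar, Garikapati and Huang [2] demonstrated the effect, measuring 31.00% against a classical benchmark of 24.57%. Fan et al. [3] have since measured 69.0% on eight digit classes. Darji, Kumar and Huang [4] measured 56.2% on three phase-encoded classes, and simulated up to 84.0%. Accuracies closer to those of digital networks have required several detected photons [3,5].

These first-photon schemes share two restrictions. The light meets the image once, so every detection probability is a quadratic form in the pixel amplitudes. Also, the accuracy is conditioned on a detection, so photons that are emitted and lost are not counted, as Ref. [2] points out. How well can one *emitted* photon do if it may return to the image any number of times?

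In this paper we answer that question. We construct a circuit that sends the photon to the label chosen by a given neural network, and we prove that no apparatus can guarantee a higher success probability. The benchmark is thus a ceiling for quantum classifiers as well as classical ones. We also bound the energy that the image must absorb under arbitrary illumination.

The construction draws on several earlier ideas.

- Repeated interference can detect an absorber while rarely hitting it [6,7], also in a resonator [8]. Absorption bounds for such measurements appear in Ref. [9].
- Lin and Lin [10] extended this to Boolean functions, using a general quantum computer and a lossless mask. Universality at $\eta=1$ is therefore known in principle.
- Multiple scattering makes linear optics nonlinear in the data [11].
- Our neuron is an optical relative of the "purifier" of Belovs, Jeffery and Yolcu [12,13], a quantum walk on a line whose cost is inversely proportional to a bias. Belovs and Jeffery proved that cost optimal for unitary oracles [13].

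Our converse uses the negative-weight adversary method [14], in the form that admits nonunitary oracles [15]. To our knowledge, the exact law at finite loss, its validity for many classes and many layers, and the static circuit that attains it are new.

## 2 Model

We keep the on/off masks of Ref. [2]. An image is $x\in\{0,1\}^N$, and pixel $i$ multiplies any field crossing it by $t_i=\sqrt\eta\,x_i$, where $0<\eta<1$. The rest of the light is absorbed. There is one detector for each of $K\ge2$ labels, and we write
$$m=K-1,\qquad \lambda=(1-\eta)^{-1/2}.$$

One photon is emitted. Let $P$ be the probability of a click at the correct detector, and $E$ that of a click at a wrong one. A lost photon counts as a failure. The fidelity conditioned on a click is $F=P/(P+E)\ge P$, so lower bounds on $P$ also apply to the figure of merit of Refs. [1–4].

In a classical classifier (CC), the path is revealed at every pass. Survival then tells the apparatus only that the pixels visited so far are on. The route and the final detector can therefore be drawn in advance from an image-independent distribution, and the image decides only whether the photon arrives. If the route ends at detector $c$ with probability $\pi_c$, equiprobable labels give
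$$P_{\rm CC}\le\frac1K\sum_c\pi_c\le\frac1K \tag{1}$$
for any number of passes. The 22.96% of Ref. [1] is larger because it is conditioned on a click.

In a quantum classifier (QC), the paths interfere. Let the vector $v_i(x)$ list all amplitudes incident on pixel $i$, over all modes and passes. Let $\tau(x)$ be the amplitudes at the detectors, $e(x)$ those discarded elsewhere, and $q(x)$ those in internal links. A *one-photon apparatus* is an image-independent isometry that maps
$$1\oplus\Big(\bigoplus_i t_iv_i\Big)\oplus q\ \longmapsto\ \tau\oplus e\oplus\Big(\bigoplus_i v_i\Big)\oplus q .$$
This covers cavities driven by a narrowband photon and switched circuits with any finite number of passes. By purification it also covers randomness, quantum memory and feed-forward.

Define the absorbed amplitudes $\ell_i=\sqrt{1-t_i^2}\,v_i$. Taking the inner product for two images $x,x'$ cancels $q$ and leaves
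$$1-\langle\tau(x)|\tau(x')\rangle=\langle e(x)|e(x')\rangle+\sum_iM_i(x,x')\,\langle\ell_i(x)|\ell_i(x')\rangle . \tag{2}$$
Here $M_i=1$ if $x_i=x_i'$, and $M_i=\lambda$ otherwise. Identities of this type underlie Refs. [15,16].

The classifier to be implemented is a *threshold network* with $D$ layers and $K$ output neurons. Each neuron returns the sign of a score $s=\sum_jw_j\sigma_j$, normalized so that $\sum_j|w_j|=1$. The $\sigma_j=\pm1$ are outputs of the previous layer, or a constant bias input. The first layer receives $\sigma_i=2x_i-1$.

Fix margins $\gamma_1,\dots,\gamma_D\in(0,1)$. An image is *admissible with label $c$* if every neuron in layer $l$ has $|s|\ge\gamma_l$, and output $c$ is the only one equal to $+1$. Set
$$\gamma=\prod_l\gamma_l,\qquad h=\gamma\sqrt{\frac{\eta}{1-\eta}},\qquad \xi=\frac{K+\sqrt{K^2+4mh^2}}2,\qquad P_*=1-\frac m\xi . \tag{3}$$
Since $\xi^2=K\xi+mh^2$, the number $P_*$ is the solution in $(1/K,1)$ of
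$$\boxed{\ \frac{KP_*-1}{(1-P_*)^2}=\frac{\gamma^2\eta}{1-\eta}\ } \tag{4}$$

**Theorem 1.** *Fix $K$, $\eta$, the margins, and $\varepsilon>0$.*

*(a) Suppose $D=1$ or $h>1$. For every threshold network there is a finite static circuit of beam splitters, phase shifters and absorbers with $P\ge P_*-\varepsilon$ on every admissible image.*

*(b) There is a threshold network for which every one-photon apparatus has $P\le P_*+\varepsilon$ on some admissible image.*

For ten classes, the condition $h>1$ holds whenever $P_*\ge17\%$.

## 3 OPTICAL SETUP

The circuit is assembled from *cells*. A cell is a passive circuit with one input mode, one output mode, and a real transfer amplitude $z\in(-1,1)$ that may depend on the image. We write $z=\tan(\theta/2)$ with $|\theta|<\pi/2$, and define the *strength* of the cell as
$$H=\tan\theta=\frac{2z}{1-z^2}=\sinh(2\operatorname{artanh}z).$$
The sign of $H$ carries a bit, and its magnitude measures how little light the cell loses. Copies of a cell use different modes of the same mask. Every feedback loop below has gain of norm less than one, so the steady state exists and is unique.

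**Pixels.** Place a cell in a ring whose coupler has amplitude reflectivity $r$. This replaces $z$ by $(z-r)/(1-rz)$, and so subtracts $\operatorname{artanh}r$ from $\operatorname{artanh}z$. Apply it to a pixel, with $\operatorname{artanh}r=\frac12\operatorname{artanh}\sqrt\eta$. The resulting cell has strength
$$H=(2x_i-1)\sqrt{\eta/(1-\eta)} .$$

**Neurons.** A $\pi$ phase shift reverses the sign of a cell, so we may take all weights nonnegative. A bias input is a fixed attenuator. Let the input cells have amplitudes $z_j=\tan(\theta_j/2)$, and set $Z=\operatorname{diag}(z_j)$ and $\hat w=(\sqrt{w_j})_j$.

A neuron is a ladder of $L$ identical stages. Each stage has two banks of input cells, acting as $Z$ and $-Z$ on incoming fields $\alpha$ and $\beta$. They are wired as follows.

- The $\hat w$ components of $\alpha$ and of $Z\alpha$ are the input and output of the stage.
- The part of each bank's output orthogonal to $\hat w$ becomes the corresponding part of the other bank's input.
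- The $\hat w$ component of $-Z\beta$ passes through the remaining stages, of total amplitude $G$, and returns as the $\hat w$ component of $\beta$.

The ladder ends in an absorber, for which $G=0$.

**Lemma 1.** *Define $R>0$ and $|\theta_*|<\pi/2$ by $Re^{i\theta_*}=\sum_jw_je^{i\theta_j}$. The ladder is a cell whose angle $\theta^{(L)}$ satisfies*
$$\tan\frac{\theta_*-\theta^{(L)}}2=\Big(\frac{1-R}{1+R}\Big)^{2L}\tan\frac{\theta_*}2 . \tag{5}$$

*Proof.* The wiring of the orthogonal parts says that $\alpha+Z\beta=\nu_1\hat w$ and $\beta-Z\alpha=\nu_2\hat w$ for some scalars $\nu_1,\nu_2$. Hence
$$\alpha=(\nu_1-\nu_2Z)(1+Z^2)^{-1}\hat w,\qquad \beta=(\nu_2+\nu_1Z)(1+Z^2)^{-1}\hat w .$$
Put $\mu_k=\sum_jw_jz_j^k/(1+z_j^2)$ and
$$C=\begin{pmatrix}\mu_2&\mu_1\\ \mu_1&\mu_0\end{pmatrix}=\frac12\begin{pmatrix}1-R\cos\theta_*&R\sin\theta_*\\ R\sin\theta_*&1+R\cos\theta_*\end{pmatrix}.$$
The output and input of the stage are $(\hat w\cdot Z\alpha,\ \hat w\cdot\alpha)^{\mathsf T}=C(-\nu_2,\nu_1)^{\mathsf T}$.

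The return condition $\hat w\cdot\beta=-G\,\hat w\cdot Z\beta$ reads $\nu_2(\mu_0+G\mu_1)=-\nu_1(\mu_1+G\mu_2)$. Equivalently, $(-\nu_2,\nu_1)^{\mathsf T}\propto C(G,1)^{\mathsf T}$. Adding a stage therefore multiplies the direction $(G,1)^{\mathsf T}$ by $C^2$.

The eigenvalues of $C$ are $(1\pm R)/2$, and its leading eigenvector is $(\sin\frac{\theta_*}2,\cos\frac{\theta_*}2)^{\mathsf T}$. Applying $C^{2L}$ to $(0,1)^{\mathsf T}$ gives Eq. (5). ∎

A long ladder thus returns the circular mean of its input angles. The next lemma shows that this mean acts as a threshold gate, even when the inputs voting against the result are the strongest.

**Lemma 2.** *Suppose all input strengths have magnitude at least $H_0>0$, and their signs give a score $s\ge\gamma_l$. If all the magnitudes equal $H_0$, or if $\gamma_lH_0^2\ge1$, then $\tan\theta_*\ge\gamma_lH_0$. The same holds with signs reversed for $s\le-\gamma_l$.*

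*Proof.* For equal magnitudes, $\tan\theta_*=sH_0$ directly from the definition.

Otherwise put $\theta_0=\arctan H_0$ and $\vartheta=\arctan(\gamma_lH_0)$. Then $\vartheta\le\theta_0$ and $\theta_0+\vartheta\ge\pi/2$. The positive inputs have total weight $(1+s)/2$ and satisfy $\sin(\theta_j-\vartheta)\ge\sin(\theta_0-\vartheta)$. The negative inputs have $|\theta_j|+\vartheta\in[\theta_0+\vartheta,\pi)$, where the sine is decreasing, so they satisfy $\sin(\theta_j-\vartheta)\ge-\sin(\theta_0+\vartheta)$. Summing with the weights gives
$$R\sin(\theta_*-\vartheta)\ge s\sin\theta_0\cos\vartheta-\cos\theta_0\sin\vartheta=(s-\gamma_l)H_0\cos\theta_0\cos\vartheta\ge0 .$$
Hence $\theta_*\ge\vartheta$. Reversing all signs reverses $\theta_*$. ∎

By Eq. (5), for any $\delta>0$ a finite ladder gives the correct sign and a strength of magnitude at least $(1-\delta)\gamma_lH_0$ on all admissible images.

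The ladder need not be long. Under the hypotheses of Lemma 2,
$$R\ge\sum_jw_j\cos(\theta_j-\theta_0)\ge\gamma_l\sin\theta_0 ,$$
because each cosine is at least $\sin\theta_0$ for a positive input and at least $-\sin\theta_0$ for a negative one. Suppose $H_1=\gamma_lH_0\ge1$, so that $R\ge\gamma_l/\sqrt2$. Equation (5) bounds the angle error by $2e^{-4RL}$. An error of $\delta/(2H_1)$ is tolerable, since $\arctan H_1-\arctan[(1-\delta)H_1]\ge\delta/(2H_1)$. It is therefore enough to take
$$L=\big\lceil \ln(4H_1/\delta)/(2\gamma_l)\big\rceil .$$
Each neuron uses $2L$ copies of each input cell. A single-layer classifier thus needs $2KL$ modes per pixel. At fixed depth, the circuit size is polynomial in the widths, the inverse margins and $\log(h/\delta)$.

**Readout.** The last step converts the $K$ output cells into one click. It uses the inversion about the mean of Grover search [17], with power recycling.

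**Lemma 3.** *Suppose one of $K$ cells has strength at least $h$, and the others have strength at most $-h$. A fixed passive circuit sends a photon to the detector of the first cell with probability at least $1-m/\xi$.*

*Proof.* Write $h=\sinh d$. Choose $u_\pm$ with $u_+-u_-=d$ to minimize $\cosh^2u_-+m\cosh^2u_+$. The minimum value is
$$\tfrac12\Big(K+\sqrt{1+m^2+2m\cosh2d}\Big)=\xi .$$
At the minimum $\sinh2u_-+m\sinh2u_+=0$, so $u_-<0<u_+$. Place all cells in identical rings, chosen so that the winning cell $c$ has $z_c\ge\tanh u_+$ and the others have $z_k\le\tanh u_-$. We call the case of equality the design point.

Split the input equally among the cells, and let $\bar z$ be their mean amplitude. Send the nonuniform part of their output directly to the detectors. Feed the uniform part back to the input through a coupler of reflectivity $\rho$, and distribute the coupler's other output uniformly over the detectors.

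With a suitable choice of phases, the circulating amplitude is $\sqrt{1-\rho^2}/(1+\rho\bar z)$, and the coupler's other output is $-(\rho+\bar z)/(1+\rho\bar z)$. The amplitude $f_c$ at detector $c$ therefore satisfies
$$\sqrt K f_c=\frac{\sqrt{1-\rho^2}\,(z_c-\bar z)-\rho-\bar z}{1+\rho\bar z}=\frac{1-\bar y-\kappa^2\bar y+2\kappa(y_c-\bar y)}{1-\bar y+\kappa^2\bar y}. \tag{6}$$
Here $y_k=(1+z_k)/2$, their mean is $\bar y$, and $\kappa=\sqrt{(1+\rho)/(1-\rho)}$.

At the design point, define
$$\zeta=\frac{y_c-\bar y}{\sqrt{\bar y(1-\bar y)}}=\frac{z_c-\bar z}{\sqrt{1-\bar z^2}},\qquad \chi=\arctan\zeta,$$
and fix $\kappa=\sqrt{(1-\bar y)/\bar y}\,\tan(\chi/2)$. Equation (6) then becomes $\sqrt Kf_c=\cos\chi+\zeta\sin\chi=\sqrt{1+\zeta^2}$.

To evaluate $\zeta$, put $g=\tanh u_+-\tanh u_-=h/(\cosh u_+\cosh u_-)$. We have $z_c-\bar z=mg/K$ and
$$1-\bar z^2=\frac{\operatorname{sech}^2u_++m\operatorname{sech}^2u_-}{K}+\frac{mg^2}{K^2}.$$
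Hence $\zeta^2=m^2h^2/(K\xi+mh^2)=m(\xi-K)/\xi$, which gives $f_c^2=1-m/\xi$.

It remains to check that stronger cells can only increase $f_c$. For $k\ne c$, the derivative $\partial f_c/\partial y_k$ has the sign of $-(1+\kappa)[1+(\kappa-1)y_c]$, which is negative. The derivative $\partial f_c/\partial y_c$ has the sign of
$$m-\kappa+(\kappa^2-1)Y,\qquad Y=\sum_{k\ne c}y_k\in[0,m/2].$$
This expression is affine in $Y$. At $Y=m/2$ it equals $m(1+\kappa^2)/2-\kappa\ge0$. At $Y=0$ it equals $m-\kappa$. That is positive, because $\tan(\chi/2)\le\zeta/2$ and $\bar y\ge y_c/K$ at the design point give $\kappa\le(y_c-\bar y)/(2\bar y)\le m/2$. ∎

*Proof of Theorem 1(a).* In each layer, give the bias cell the strength magnitude guaranteed for the other inputs. The first layer has inputs of equal magnitude, so Lemma 2 applies to it.

If $D>1$, take $\delta$ small enough that $(1-\delta)^Dh\ge1$. Every later layer then has $H_0\ge\gamma_lH_0\ge1$, so Lemma 2 applies there too. By induction, the output cells have the correct signs and magnitudes at least $(1-\delta)^Dh$. Apply Lemma 3 with this value in place of $h$. Since $P_*$ is continuous in $h$, a small enough $\delta$ gives the claim. ∎

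**Handwritten digits.** Kim and Smaragdis [18, Table 1] report 1.36% error on MNIST with pixels rounded to 0 or 1. Their network has three hidden layers of 1024 sign neurons, followed by a linear score for each class.

To put it in our form, replace the scores by a layer of pairwise comparisons and a layer of AND gates. Small bias shifts implement any fixed tie-breaking order and make every score nonzero. There are finitely many binary images, so all of them become admissible for some $\gamma>0$.

By Theorem 1(a), one emitted photon then classifies MNIST with accuracy at least $0.9864\,(P_*-\varepsilon)$. This tends to **98.64%** as $\eta\to1$ and $\varepsilon\to0$, compared with 41.27% per detected photon for the ideal optics of Ref. [1].

**Comparison with other classifiers.** We now define a task on which the circuit cannot be improved. Take $K$ trees of height $D$ and branching number $n$, whose leaves are the pixels. Draw the label $c$ uniformly. Give the root of tree $c$ the sign $+$, and all other roots the sign $-$. Each child of a node at height $l$ independently copies its parent's sign with probability $(1+\gamma_l)/2$, and takes the opposite sign otherwise. A pixel is on when its sign is $+$. We call this the *tree ensemble*.

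**Theorem 2.** *For every $n$, the following hold on average over the tree ensemble.*

*(i) Every one-photon apparatus has $P\le P_*$.*

*(ii) If the photon crosses the mask at most $T$ times, then $\sqrt{mP}-\sqrt E\le T\gamma$. In particular, $P\le(1+T\gamma)^2/K$.*

*(iii) Allow arbitrary states of light, quantum memory, and any finite number of adaptive rounds. If the strategy always announces a label and is correct with probability $F$, the mean number of photons absorbed by the mask satisfies*
$$\bar n\ge\frac{\big(\sqrt{mF}-\sqrt{1-F}\big)^2}{\sqrt m\,h}.$$

*Proof.* We first construct a rotation between the two values of a root. Let $\omega$ denote the signs on all nodes of a tree, and let $\phi_\pm(\omega)$ be the square root of its probability given a root of sign $\pm$. These two vectors are orthonormal. Let $\Delta_i(\omega,\omega')$ be 1 if the configurations differ at leaf $i$ and 0 otherwise. We write $\circ$ for the entrywise product.

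We claim that there is a real antisymmetric matrix $A$, with $A^2=-I$ and $A\phi_-=\phi_+$, such that for every leaf
$$\|A\circ\Delta_i\|=\gamma,\qquad \|A\circ M_i\|^2=1+\gamma^2(\lambda^2-1)=1+h^2 . \tag{7}$$

For height zero, take $A=|+\rangle\langle-|-|-\rangle\langle+|$. This satisfies Eq. (7) with $\gamma=1$. Given $A$ at height $l-1$, put $U=\sqrt{1-\gamma_l^2}\,I+\gamma_lA$. This matrix is orthogonal, and it maps $\phi'_-$ to $\phi'_+$, where
$$\phi'_\pm=\sqrt{(1\pm\gamma_l)/2}\;\phi_++\sqrt{(1\mp\gamma_l)/2}\;\phi_- .$$
The vectors at height $l$ are $|\pm\rangle\otimes(\phi'_\pm)^{\otimes n}$, so we take
$$A'=|+\rangle\langle-|\otimes U^{\otimes n}-|-\rangle\langle+|\otimes(U^{\mathsf T})^{\otimes n}.$$
It has the required algebraic properties.

An entrywise product with $\Delta_i$ or $M_i$ affects only one factor $U$. Thus $\|A'\circ\Delta_i\|=\|U\circ\Delta_i\|=\gamma_l\|A\circ\Delta_i\|$. Since $A\circ M_i$ is real and antisymmetric, we also have
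$$\|A'\circ M_i\|^2=\big\|\sqrt{1-\gamma_l^2}\,I+\gamma_l\,A\circ M_i\big\|^2=1+\gamma_l^2\big(\|A\circ M_i\|^2-1\big).$$
The claim follows by induction.

From now on, $\omega$ describes all $K$ trees, and $A_c$ denotes $A$ acting on tree $c$. Put $\Phi_0=\phi_-^{\otimes K}$. Then $\Phi_c=A_c\Phi_0$ is the square root of the distribution of class $c$. For any image-dependent vector $f$, define
$$f^c=\sum_\omega\Phi_c(\omega)\,|\omega\rangle\otimes f(x(\omega)),\qquad \tilde f^c=A_c^{\mathsf T}f^c .$$
The squared norm of either vector is the mean of $\|f\|^2$ in class $c$. For the constant $f=1$, every $\tilde f^c$ equals $\Phi_0$.

Let $p_{ck}$ be the probability of a click at detector $k$ in class $c$. Detector modes are orthogonal, so the triangle and Cauchy–Schwarz inequalities give
$$\Big\|\sum_c\tilde\tau^c\Big\|^2\le\sum_k\Big(\sqrt{p_{kk}}+\sqrt{m\textstyle\sum_{c\ne k}p_{ck}}\Big)^2\le K\big(\sqrt P+\sqrt{mE}\big)^2 . \tag{8}$$

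*(i)* Multiply Eq. (2) by $\Phi_c(\omega)\,(A_cA_k^{\mathsf T})(\omega,\omega')\,\Phi_k(\omega')$ and sum over $\omega,\omega',c,k$. This gives
$$K^2-\Big\|\sum_c\tilde\tau^c\Big\|^2=\Big\|\sum_c\tilde e^c\Big\|^2+\sum_iX_i,\qquad X_i=\sum_{c,k}\big\langle\ell_i^c\big|(A_cA_k^{\mathsf T})\circ M_i\big|\ell_i^k\big\rangle .$$
Let pixel $i$ lie in tree $j$. The factor $M_i$ has no effect unless exactly one of $c,k$ equals $j$. With $b=\sum_{k\ne j}\tilde\ell_i^k$, we get
$$X_i=\|\ell_i^j\|^2+\|b\|^2+2\operatorname{Re}\langle\ell_i^j|(A_j\circ M_i)\,b\rangle .$$

Now use Eq. (7) and $\|b\|^2\le m\sum_{k\ne j}\|\ell_i^k\|^2$. The largest eigenvalue of
$$\begin{pmatrix}1&\sqrt{m(1+h^2)}\\ \sqrt{m(1+h^2)}&m\end{pmatrix}$$
is $\xi$, so $X_i\le\xi\sum_c\|\ell_i^c\|^2$. Likewise $\|\sum_c\tilde e^c\|^2\le K\sum_c\|e^c\|^2\le\xi\sum_c\|e^c\|^2$.

The squared norms of all lost amplitudes add up to $K(1-P-E)$. Together with Eq. (8), this yields
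$$K-\big(\sqrt P+\sqrt{mE}\big)^2\le\xi(1-P-E),$$
or equivalently
$$(\xi-1)P-2\sqrt{mPE}+(\xi-m)E\le\xi-K .$$
The minimum of the left side over $E$ is $P\,\xi(\xi-K)/(\xi-m)$. Since $\xi>K$, we obtain $P\le1-m/\xi$.

*(ii)* We use a hybrid argument [19]. Let $W$ be one pass through the mask, controlled by $\omega$, and let $\tau^0$ be the output for $\Phi_0$. The vector $\tilde\tau^c$ is obtained from $\tau^0$ by replacing each $W$ with $A_c^{\mathsf T}WA_c$.

These two contractions differ only on modes that cross tree $c$. On pixel $i$, the commutator $[W,A_c]$ equals $\sqrt\eta\,(A_c\circ\Delta_i)$ up to row signs, so its norm is at most $\gamma$.

Let $\psi_s$ be the state before pass $s$ for $\Phi_0$, and let $\Pi_c$ project onto modes that cross tree $c$. Telescoping gives $\|\tilde\tau^c-\tau^0\|\le\gamma\sum_{s=1}^T\|\Pi_c\psi_s\|$. The $\Pi_c$ are mutually orthogonal, so Cauchy–Schwarz and Eq. (8) give
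$$T^2\gamma^2\ge\sum_c\|\tilde\tau^c-\tau^0\|^2\ge\sum_c\|\tilde\tau^c\|^2-\frac1K\Big\|\sum_c\tilde\tau^c\Big\|^2\ge\big(\sqrt{mP}-\sqrt E\big)^2 .$$

For the last assertion, assume $P\ge1/K$, and write $\sqrt P=\sin a$ and $K^{-1/2}=\sin a_0$. Since $E\le1-P$, we have $\sqrt K\sin(a-a_0)\le T\gamma$. Hence $\sin a\le\sin a_0+\sin(a-a_0)\le(1+T\gamma)/\sqrt K$.

*(iii)* Purify the strategy, and include the absorbed light in its state $\psi(x)$. Consider $S=\|\sum_c\tilde\psi^c\|^2$. It starts at $K^2$ and is unchanged by image-independent operations. At the end, Eq. (8) with $P=F$ and $E=1-F$ gives
$$K^2-S\ge K\big(\sqrt{mF}-\sqrt{1-F}\big)^2 . \tag{9}$$

In one round, consider the sector with $n_i$ photons incident on pixel $i$. The mask multiplies the overlap between two images by $\prod_iG_i$, where $G_i=1-(1-\lambda^{-n_i})\Delta_i$ entrywise. We have
$$1-\prod_iG_i=\sum_i(1-\lambda^{-n_i})\,\Delta_i\prod_{i'<i}G_{i'},\qquad 1-\lambda^{-n_i}\le n_i(1-1/\lambda).$$
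Each $G_i$ is positive semidefinite with unit diagonal, so an entrywise product with it cannot increase an operator norm.

For pixel $i$ in tree $j$, only the pairs $(j,k)$ and $(k,j)$ with $k\ne j$ contribute to the change in $S$. By Eq. (7), each contributes through a matrix of norm at most $\gamma$ that connects $x_i=0$ only with $x_i=1$.

Let $d_{ic}$ be the mean number of photons absorbed at pixel $i$ in this round, in class $c$. An incident photon is absorbed with probability $1$ if $x_i=0$, and $\lambda^{-2}$ if $x_i=1$. Cauchy–Schwarz over the photon-number sectors and the two values of $x_i$ therefore bounds each such pair's contribution by $\gamma(1-1/\lambda)\lambda\sqrt{d_{ij}d_{ik}}$. So $S$ falls by at most
$$2\gamma(\lambda-1)\sum_i\sum_{k\ne j(i)}\sqrt{d_{i\,j(i)}\,d_{ik}}\le\gamma(\lambda-1)\sqrt m\sum_{i,c}d_{ic}.$$
Summing over rounds and using $\gamma(\lambda-1)\le h$ gives $K^2-S\le\sqrt m\,hK\bar n$. Equation (9) completes the proof. ∎

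*Proof of Theorem 1(b).* Use the network that takes an equally weighted majority at every internal node of the $K$ trees. Draw images from the tree ensemble with parameters $\gamma_l+\delta$.

By Hoeffding's inequality, the mean of a node's children, multiplied by that node's sign, falls below $\gamma_l$ with probability at most $e^{-n\delta^2/2}$. The image is thus admissible with its drawn label except with probability $KDn^{D-1}e^{-n\delta^2/2}$. By Theorem 2(i), the mean success probability is at most the value of $P_*$ for the enlarged parameters. Taking $\delta$ small and then $n$ large proves the claim. ∎

The same estimate, applied with margins slightly below the ensemble parameters, shows that our circuit approaches $P_*$ on the tree ensemble as $n\to\infty$, under the hypothesis of Theorem 1(a). All classifiers can therefore be compared on one task. The table evaluates Eqs. (1) and (3) and Theorem 2(ii) for ten classes and a single layer with $\gamma=0.05$.

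| Classifier, with one emitted photon | Success probability |
|---|---|
| CC, any number of passes | at most 10% |
| QC, single pass | below 11.1% |
| Resonator QC, $1-\eta=10^{-3}$ | 24.3% |
| Resonator QC, $1-\eta=10^{-4}$ | 56.8% |
| Resonator QC, $1-\eta=10^{-6}$ | 94.2% |

Postselection lets a single-pass classifier raise its fidelity, but only by losing photons. Theorem 2(ii) shows that $F=90\%$ on this task requires $P+E\le\gamma^2/6.4$, or at least 2560 emitted photons per click.

Finally, our circuit deposits at most $1-P$ photons in the mask on average, and $1-P_*\sim\sqrt m/h$ for large $h$. Theorem 2(iii) requires $\bar n\ge(1-o(1))\sqrt m/h$ of any strategy whose accuracy tends to one. In this regime the absorbed energy is optimal, including its constant, against entangled light and arbitrary quantum processing.

## 4 CONCLUSION

A static linear optical circuit can carry out the full inference of a threshold network on one emitted photon. The best guaranteed success probability is given by Eq. (4). It depends on the network and the mask only through the number of classes, the product of the margins, and the transmittance. With ideal components, first-photon accuracy can therefore reach that of the digital network, with every emitted photon counted.

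The result has several limits.

- **Resources.** The gain comes from repeated coherent passes, which Refs. [1–4] do not use. We do not raise the single-pass MNIST accuracy.
- **Loss.** We assume a narrowband photon and ideal couplers and detectors. High success probability needs $1-\eta\ll\gamma^2/K$. We have not computed the margins of the network in Ref. [18], and we expect its loss requirement to lie far beyond present hardware. The 98.64% figure is an ideal limit.
- **Optimality.** It holds in the worst case over networks with given margins, so a particular data set may permit more. For deep networks with $h\le1$, only the ceiling is proved.
- **Counting.** Equation (4) treats the absence of a click as a failure, and does not cover schemes that use it as an answer. Theorem 2(iii) does cover them.

Since the success probability depends on the weights only through the margins, training for large margins is the direct way to relax the loss requirement.

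## References

1. T. Fischbacher, L. Sbaiz, Single-photon image classification, ICLR (2021); arXiv:2008.05859.
2. L. Li, S. Kumar, M. Garikapati, Y.-P. Huang, First photon machine learning, arXiv:2410.17471 (2024).
3. Y. Fan et al., Quantum compressed sensing enables image classification with a single photon, arXiv:2604.25480 (2026).
4. I. Darji, S. Kumar, Y.-P. Huang, All-optical neural network by first-photon detection, arXiv:2611.35193 (2026).
5. S.-Y. Ma et al., Machine vision with small numbers of detected photons per inference, arXiv:2603.23974 (2026).
6. A. C. Elitzur, L. Vaidman, *Found. Phys.* **23**, 987 (1993).
7. P. Kwiat, H. Weinfurter, T. Herzog, A. Zeilinger, M. A. Kasevich, *Phys. Rev. Lett.* **74**, 4763 (1995).
8. H. Paul, M. Pavičić, *J. Opt. Soc. Am. B* **14**, 1275 (1997).
9. S. Massar, G. Mitchison, S. Pironio, Minimal absorption measurements, arXiv:quant-ph/0102116 (2001).
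10. C. Y.-Y. Lin, H.-H. Lin, Upper bounds on quantum query complexity inspired by the Elitzur–Vaidman bomb tester, arXiv:1410.0932 (2014).
11. C. C. Wanjura, F. Marquardt, Fully nonlinear neuromorphic computing with linear wave scattering, *Nat. Phys.* **20**, 1434 (2024).
12. A. Belovs, S. Jeffery, D. Yolcu, Taming quantum time complexity, arXiv:2311.15873 (2023).
13. A. Belovs, S. Jeffery, Space-efficient quantum error reduction without log factors, arXiv:2502.09249 (2025).
14. P. Høyer, T. Lee, R. Špalek, Negative weights make adversaries stronger, STOC (2007).
15. A. Belovs, D. Yolcu, One-way ticket to Las Vegas and the quantum adversary, arXiv:2301.02003 (2023).
16. J. Agler, On the representation of certain holomorphic functions defined on a polydisc, *Oper. Theory Adv. Appl.* **48**, 47 (1990).
17. L. K. Grover, *Phys. Rev. Lett.* **79**, 325 (1997).
18. M. Kim, P. Smaragdis, Bitwise neural networks, arXiv:1601.06071 (2016).
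19. C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani, *SIAM J. Comput.* **26**, 1510 (1997).

**Data and materials availability:** No experiments or simulations were performed. All numerical values are quoted from the references or evaluated from the formulas above.
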